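# The Fully Frustrated Hypercubic XY Model Has a First Order Transition at Large $D$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute rigorously, at all temperatures, the $D\to\infty$ free energy of $n$-component spins on the fully frustrated hypercubic cell and on the whole hypercubic lattice. The $XY$ model on the cell, which was believed to be always a paramagnet, has a first order transition. For $n\ge3$ the cell has no transition.

---

Frustrated spin systems without randomness are often studied by trading them for a disordered model. Marinari, Parisi and Ritort [1] did this for the fully frustrated hypercubic cell of ref. [2], which they compared with the random orthogonal model. In their simulations Ising spins froze and aged, while the energy of $XY$ spins kept following the high temperature formula. They concluded that the $XY$ model has no transition, and expected the same for Heisenberg spins.

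For Ising spins, resummed expansions predict a crystallization transition on the lattice [3] and on the cell [4], provided that the ground state asymptotically saturates the spectral bound. Wang [5] has recently proved that it does. At positive temperature, Fan, Misiakiewicz, Wang and Wen [6] have proved the replica symmetric Ising free energy for a class of deterministic delocalized couplings when $\|\beta J\|<1/2$. The all-temperature formula of ref. [7] concerns Ising spins with Haar distributed eigenvectors. Heisenberg spins with a different family of frustrated couplings have been treated at $D=\infty$ by the cavity method [8]. None of these works decides the question raised in [1] for continuous spins.

Here we solve the statics for every number of spin components and every temperature, with no replicas and no auxiliary disorder. We will find that the expectation of [1] is right for Heisenberg spins, and that its conclusion is wrong for $XY$ spins.

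We consider two geometries. The *cell* is $\{0,1\}^D$, with coordination $d=D$. The *lattice* is the torus $(\mathbb Z/L\mathbb Z)^D$, with $d=2D$ and any even $L=L(D)\ge4$. Each of the $N$ sites carries a unit vector $s_x\in\mathbb R^n$, and

$$
H=-\tfrac12\langle s,Js\rangle ,\qquad J=\sum_{\alpha=1}^DJ_\alpha,\qquad (J_\alpha)_{x,x\pm e_\alpha}=d^{-1/2}(-1)^{x_1+\dots+x_{\alpha-1}} . \tag{1}
$$

We set $b=1$ on the cell and $b=\sqrt2$ on the lattice. The partition function $\mathcal Z$ is the average of $e^{-\beta H}$ over independent uniform spins, and $\mathrm{KL}(\cdot)$ denotes relative entropy with respect to that uniform law. The function that governs the high temperature phase in [1] is

$$
G(z)=\tfrac12\Big(\sqrt{1+4z^2}-1\Big)-\tfrac12\log\frac{1+\sqrt{1+4z^2}}2 . \tag{2}
$$

We prove three statements.

**(A)** *In both geometries, for all $n\ge1$ and $\beta>0$,*

$$
p(\beta)\equiv\lim_{D\to\infty}\frac{\log\mathcal Z}N=\max_\rho\Big\{-\mathrm{KL}(\rho)+\frac{\beta b}2|m|^2+\frac12\operatorname{Tr}G(\beta V)\Big\}, \tag{3}
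$$

*where $\rho$ runs over the laws of a single spin, $m$ is its mean and $V$ its covariance matrix.*

The uniform law gives the paramagnetic value $p_0(\beta)=\frac n2G(\beta/n)$. For $n=1$, eq. (3) reduces to the expressions proposed in [3,4]. Our concern is with $n\ge2$.

**(B)** *On the cell with $n\ge3$, $p=p_0$ at every temperature.*

**(C)** *On the cell with $n=2$ there is $\beta_c\in[4/3,250)$ such that $p=p_0$ for $\beta\le\beta_c$ and $p>p_0$ for $\beta>\beta_c$. The energy $-p'$ jumps at $\beta_c$. As $T=1/\beta\to0$, the free energy $f=-Tp$ is*

$$
f=-\tfrac12+\tfrac38\,T\log(1/T)+O(T), \tag{4}
$$

*whereas the paramagnet has $\frac12$ in place of $\frac38$.*

We need a few facts about the couplings. The $J_\alpha$ anticommute with each other. Their squares equal $1/D$ on the cell, and are the Fourier multipliers $(1+\cos2k_\alpha)/D$ on the lattice. Hence a sum of $l$ of them has norm at most $b\sqrt{l/D}$, and $\operatorname{Tr}(J^2-1)^2\le N/D$.

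The parity $\chi_\alpha=(-1)^{x_\alpha}$ anticommutes with $J_\alpha$ and commutes with the other $J_{\alpha'}$. The same holds for $\hat J_\alpha=2J_\alpha(1+J^2)^{-1}$. The sum $\hat J=\sum_\alpha\hat J_\alpha$ equals $J$ on the cell, and in both geometries

$$
\|\hat J\|\le1,\qquad\|\hat J_\alpha\|=O(D^{-1/2}),\qquad\|J-\hat J\|_1=o(N). \tag{5}
$$

Here $\|\cdot\|$ is the operator norm and $\|\cdot\|_q$ is the Schatten norm. For matrices we write $\langle A,B\rangle=\operatorname{Tr}A^{\mathsf T}B$.

About ground states we use one result [5]: on the cell there is $\sigma\in\{\pm1\}^N$ with $\langle\sigma,J\sigma\rangle\ge N\lfloor\sqrt{D-1}\rfloor/\sqrt D$. On the lattice we repeat $\sigma$ with period two. In both cases

$$
\langle\sigma,(b-J)\sigma\rangle=o(N). \tag{6}
$$

It is convenient to work with $g(z)=z-G(z)$. If $e=G'(z)\in[0,1)$, then

$$
z=\frac e{1-e^2},\qquad g=\frac e{1+e}-\frac12\log(1-e^2),\qquad h(z)\equiv zg'(z)=z+\frac{1-\sqrt{1+4z^2}}2 . \tag{7}
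$$

Thus $g$ is nonnegative, increasing and concave. The function $h$ is strictly concave and increases from $0$ to $\frac12$, so $g$ is convex as a function of $\log z$. Integrating $0\le\frac12-h\le\frac1{8z}$ gives

$$
0\le g(z)-\tfrac12\log z-\tfrac12\le\frac1{8z}. \tag{8}
$$

The idea of the proof is to assemble the system from halves, many times over. Each junction is weak, and we show that weak correlations cost the same entropy as they would for Gaussian variables. These costs add up to a determinant, of the kind that appears in the adaptive TAP approximation [9]. The statement requires a notion of purity. We obtain purity by conditioning on a small amount of information, an idea taken from measure decompositions such as those of ref. [10].

Let $X\in\mathbb R^M$ be centered, with covariance $C\preceq\lambda$ for a fixed $\lambda$. With $I$ the mutual information, define

$$
\omega(i)=\frac1M\sup_{W:\ I(X;W)\le iM}\mathbb E\Big(\big\|\mathbb E[XX^{\mathsf T}|W]-C\big\|_1+\big|\mathbb E[X|W]\big|^2\Big)\ \le\ 3\lambda . \tag{9}
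$$

A sequence of such vectors is *pure* if $\lim_{i\to0}\limsup\omega(i)=0$. We call $X$ *subgaussian* if $\mathbb Ee^{\langle v,X\rangle}\le e^{\lambda|v|^2/2}$ for all $v$. We will often use the entropy inequality

$$
\mathbb EF(X,W)\le I(X;W)+\sup_w\log\mathbb Ee^{F(X,w)} .
$$

For subgaussian $X$ it gives the first bound below. The second, for a centered vector $W$, follows by Cauchy–Schwarz:

$$
\mathbb E|\mathbb E[X|W]|^2\le2\lambda I(X;W),\qquad\|\mathbb EXW^{\mathsf T}\|_2^2\le2\lambda\|\mathrm{Cov}\,W\|\,I(X;W). \tag{10}
$$

We now establish five general properties.

**(i)** *Let $\Psi(C)=\operatorname{Tr}[C+C(1+C)^{-1}]$, which is increasing, concave and at most $2\operatorname{Tr}C$. Put $C_W=\mathrm{Cov}(X|W)$ and $\Theta=\Psi(C)-\mathbb E\Psi(C_W)$. Then the expectation in (9) is at most $2\Theta+(1+\lambda)^{3/2}\sqrt{M\Theta}$.*

Write $P=1+C$, $P'=1+C_W$ and $B=C-C_W$. Then $\mathbb EB\succeq0$ and

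$$P'^{-1}=P^{-1}+P^{-1}BP^{-1}+P^{-1}BP'^{-1}BP^{-1}.$$

Hence $\Theta\ge\mathbb E|\mathbb E[X|W]|^2+\mathbb E\|P^{-1}BP'^{-1/2}\|_2^2$. The claim follows from $\|B\|_1\le\|P\|\,\|P^{-1}BP'^{-1/2}\|_2(\operatorname{Tr}P')^{1/2}$ and Cauchy–Schwarz.

**(ii)** *Let $X$ be pure and subgaussian. Let $X_Q$ be disjoint blocks of its coordinates, containing together at least half of them. A vector $Y$ with independent blocks $Y_Q$, distributed as the $X_Q$, is pure and subgaussian.*

Subgaussianity is immediate, and it controls the conditional mean by (10). Let $I(Y;W)=o(M)$. Draw from each $X_Q$, independently, a variable $W_Q$ such that $(X_Q,W_Q)$ has the law of $(Y_Q,W)$. Then

$$I(X;(W_Q)_Q)\le\sum_QI(Y_Q;W)\le I(Y;W).$$

By the purity of $X$ and Jensen's inequality, the block diagonal part of $\mathbb E[YY^{\mathsf T}|W]-\mathrm{Cov}\,Y$ has mean trace norm $o(M)$.

For the rest, let $\|B\|\le1$ and let $B'$ be $B$ without its diagonal blocks. The form $\langle Y,B'Y\rangle$ is the average of $4\langle\Pi Y,B(1-\Pi)Y\rangle$, where the projection $\Pi$ keeps each block with probability $\frac12$. Therefore, for small $t$,

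$$\mathbb Ee^{t\langle Y,B'Y\rangle}\le\mathbb Ee^{8\lambda t^2|Y|^2}\le(1-16\lambda^2t^2)^{-M/2}.$$

The entropy inequality, with $B$ depending on $W$, bounds the mean trace norm of the off-diagonal part by $o(M)/t+O(tM)$. We let $t\to0$.

**(iii)** *Let $I(X;U)\le iM$. Let $X_1,\dots,X_\ell$ be independent samples of $X$ given $U$, and $\bar X=\ell^{-1/2}\sum_aX_a$. Then, with $\mathcal W$ the quadratic Wasserstein distance,*

$$
\frac{\mathbb E\,\mathcal W^2\big(\mathrm{Law}(\bar X|U),\mathcal N(0,C)\big)}M\le2\ell\omega(i)+8\int_0^{\pi/2}\Big[\omega\Big(i+\frac{\cot^2\theta}{2\ell}\Big)+2\sqrt{\lambda\omega(i)}+\frac\lambda{\sqrt\ell}\Big]d\theta. \tag{11}
$$

*For a pure sequence with $i\to0$, this vanishes when $\ell\to\infty$ slowly enough.*

We use the inequality of ref. [11]: for two centered laws, $\frac14\mathcal W^2$ is at most the supremum of the difference of the expectations of a smooth $F$ with $\|\nabla^2F\|\le1$. To see this, recall that an optimal coupling $(x,y)$ lies in the subdifferential of a convex function $\psi$. The function

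$$F(z)=\tfrac12\min_w\big[\psi(w)+\tfrac12|2z-w|^2\big]-\tfrac12|z|^2$$

has a 1-Lipschitz gradient, equal to $(y-x)/2$ at $(x+y)/2$. So $F(y)-F(x)\ge\frac14|y-x|^2$, and $F$ can be mollified.

Fix $U$, put $Y_a=X_a-\mathbb E[X|U]$, and take an independent $Z\sim\mathcal N(0,C)$. Set

$$\Xi_u=\ell^{-1/2}\cos\theta\,(uY_1+Y_2+\dots+Y_\ell)+\sin\theta\,Z .$$

By symmetry among the samples,

$$\partial_\theta\mathbb EF(\Xi_1)=-\sqrt\ell\sin\theta\,\mathbb E\langle Y_1,\nabla F(\Xi_1)\rangle+\cos\theta\,\mathbb E\langle Z,\nabla F(\Xi_1)\rangle .$$

Since $Y_1$ is centered and independent of $\Xi_0$, the first term equals $-\sin\theta\cos\theta\int_0^1\mathbb E\langle Y_1,\nabla^2F(\Xi_u)Y_1\rangle du$. In the second term we replace $\Xi_1$ by $\Xi_u$ and integrate by parts in $Z$. This gives

$$|\partial_\theta\mathbb EF(\Xi_1)|\le\int_0^1\mathbb E\big\|\mathbb E[Y_1Y_1^{\mathsf T}|\Xi_u]-C\big\|_1du+\ell^{-1/2}\,\mathbb E|Z||Y_1| .$$

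Now average over $U$. The Gaussian channel bound gives $I(X_1;U,\Xi_u)\le iM+M\cot^2\theta/(2\ell)$. Replacing $Y_1Y_1^{\mathsf T}$ by $X_1X_1^{\mathsf T}$ costs at most $2M\sqrt{\lambda\omega(i)}$. Finally, the shift $\sqrt\ell\,\mathbb E[X|U]$ has mean square at most $\ell M\omega(i)$. This proves (11). The last assertion follows by dominated convergence.

In the next two statements $X,Y\in\mathbb R^M$ are centered, with covariances $C_X,C_Y\preceq\lambda$. We write

$$\Gamma=\mathbb EXY^{\mathsf T},\qquad q(A)=\operatorname{Tr}A^{\mathsf T}C_XAC_Y .$$

**(iv)** *Let $X$ be subgaussian and $Y$ pure. Let $S$ be a function of $Y$ and of independent noise, possibly constant, with $I(Y;X,S)=o(M)$. Then, uniformly in the matrix $A$,*

$$
\langle A,\Gamma\rangle\le I(X;Y|S)+\tfrac12q(A)+o(1)\,\|A\|\sqrt{M\,I(X;Y)} . \tag{12}
$$

Draw $Y_1,\dots,Y_\ell$ independently given $(X,S)$. By (iii) and the convexity of $\mathcal W^2$, we can generate from $(S,\bar Y)$ a vector $Z\sim\mathcal N(0,C_Y)$, independent of $S$, with $\mathbb E|\bar Y-Z|^2=o(M)$. Conditional independence of the samples gives

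$$I(X;Z)\le I(X;Z|S)\le\ell\,I(X;Y|S),\qquad I(X;S,\bar Y,Z)\le\ell\,I(X;Y).$$

The entropy inequality and the first bound give

$$\sqrt\ell\,\mathbb E\langle X,AZ\rangle\le\ell\,I(X;Y|S)+\tfrac\ell2q(A).$$

Eq. (10) and the second bound give

$$\mathbb E\langle X,A(\bar Y-Z)\rangle\le\|A\|\sqrt{2\lambda\ell\,I(X;Y)}\;o(\sqrt M).$$

Since $\mathbb E\langle X,A\bar Y\rangle=\sqrt\ell\,\langle A,\Gamma\rangle$, eq. (12) follows.

**(v)** *Let $w_X$ be the distance $\mathcal W$ between $\mathcal N(0,C_X)$ and the normalized sum of $\ell$ independent copies of $X$, and define $w_Y$ likewise. If $\ell\lambda\|A\|<1$, the laws of $X$ and $Y$ have a coupling with*

$$
I(X;Y)\le\frac{q(A)}{2(1-\ell^2\lambda^2\|A\|^2)},\qquad\|\Gamma-C_XAC_Y\|_2\le\lambda^{3/2}\|A\|(w_X+w_Y). \tag{13}
$$

Take jointly Gaussian $Z,Z'$ with covariances $C_X,C_Y$ and cross covariance $\ell C_XAC_Y$. Their canonical correlations are the singular values of $R=\ell C_X^{1/2}AC_Y^{1/2}$. Draw $\bar X$ from $Z$ by an optimal coupling, and then draw $X_1,\dots,X_\ell$ from their law given $\bar X$. Do the same, independently, on the other side.

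All pairs $(X_a,Y_{a'})$ have the same law, and this is our coupling. The $X_a$ are independent, and so are the $Y_{a'}$. Therefore

$$\ell^2I(X_1;Y_1)\le I(Z;Z')=-\tfrac12\log\det(1-R^{\mathsf T}R),$$

which gives the first bound. For any matrix $B$,

$$\ell\,\langle B,\Gamma-C_XAC_Y\rangle=\mathbb E\langle\bar X-Z,B\bar Y\rangle+\mathbb E\langle Z,B(\bar Y-Z')\rangle .$$

By the Hermite expansion, the maximal correlation of $Z$ and $Z'$ is $\|R\|\le\ell\lambda\|A\|$. The right side is thus at most $\|R\|\sqrt\lambda\,\|B\|_2(w_X+w_Y)$, which gives the second bound.

We return to the spins, and put $M=nN$. For a law $\mu$ of the whole configuration, with mean $m_\mu$ and covariance $C_\mu$, the Gibbs variational principle reads

$$
\log\mathcal Z=\frac{\beta bN}2-\min_\mu\Big[\mathrm{KL}(\mu)+\frac\beta2\operatorname{Tr}(b-J)C_\mu+\frac\beta2\langle m_\mu,(b-J)m_\mu\rangle\Big]. \tag{14}
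$$

Fix $\delta>0$, let $\Lambda=\beta(b-J)+\delta\succeq\delta$, and define

$$
\mathcal F(\mu)=\mathrm{KL}(\mu)+\tfrac12\operatorname{Tr}\Lambda C_\mu,\qquad\phi_\delta=\min_\rho\Big[\mathrm{KL}(\rho)+\tfrac12\operatorname{Tr}g(\beta V)+\tfrac{\beta(b-1)+\delta}2\operatorname{Tr}V\Big].
$$

Minima exist by compactness and lower semicontinuity. Since $\operatorname{Tr}V=1-|m|^2$, eq. (3) says that $p=\beta b/2-\phi_0$. Note also that $0\le\phi_\delta-\phi_0\le\delta/2$.

*We first prove the upper bound in (3).* The last term of (14) is nonnegative and $\operatorname{Tr}C_\mu\le N$. So it is enough to show, for each $\delta>0$, that

$$
\min_\mu\mathcal F(\mu)\ge N\phi_\delta-o(N). \tag{15}
$$

We begin by selecting a near minimizer that is pure and subgaussian. The functions $u_D(\kappa)=M^{-1}\min_\mu[\mathcal F(\mu)+\kappa\Psi(C_\mu)]$, $\kappa\ge0$, are concave, uniformly Lipschitz and bounded at $0$. We may pass to a subsequence along which they converge to some $u$. Choose integers $k\to\infty$, $k\le D$, so slowly that for $\kappa=k^{-2}$

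$$\frac{u_D(\kappa)-u_D(0)}\kappa\le u'(0+)+o(1).$$

Let $\mu$ be a minimizer for this $\kappa$, and $C=C_\mu$. With $\epsilon=k^{-1/2}$ we then have

$$
\mathcal F(\mu)\le\min\mathcal F+2\epsilon^4M,\qquad\Psi(C)\le M\,(u'(0+)+o(1)). \tag{16}
$$

Put $\Lambda'=\Lambda+2\kappa\nabla\Psi(C)\succeq\delta$. By concavity of $\Psi$, the law $\mu$ also minimizes $\mathrm{KL}(\mu')+\frac12\operatorname{Tr}\Lambda'C_{\mu'}$. It therefore minimizes the larger functional

$$\mathrm{KL}(\mu')+\tfrac12\mathbb E_{\mu'}\langle s-m_\mu,\Lambda'(s-m_\mu)\rangle,$$

which has the same value at $\mu$. The latter exceeds its minimum by the relative entropy $\mathrm{KL}(\mu'\|\mu)$. Comparing the two functionals gives $\mathrm{KL}(\mu'\|\mu)\ge\frac\delta2|m_{\mu'}-m_\mu|^2$ for every $\mu'$. By duality, $s-m_\mu$ is subgaussian with $\lambda=1/\delta$.

Conditioning on a variable $W$ raises the mean of $\mathcal F$ by at most $I(s;W)$. If this is $o(M)$, then for each fixed $\kappa'>0$

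$$\kappa'\,\mathbb E\Psi(C_W)\ge M\,(u(\kappa')-u(0)-o(1)).$$

Letting $\kappa'\to0$ and using (16), we get $\Psi(C)-\mathbb E\Psi(C_W)=o(M)$. By (i), $s-m_\mu$ is pure.

Next we show that $\mu$ has essentially only weak correlations across a junction. Divide the directions into $k$ nearly equal groups, and let $\pi_j$ be the product of the $\chi_\alpha$ in group $j$. The estimates below hold for any choice $j=j(D)$, and hence uniformly in $j$.

Let $X$ and $Y$ be the centered spins on $\{\pi_j=1\}$ and $\{\pi_j=-1\}$. Both are pure and subgaussian by (ii). The block $A$ of $\beta J$ that joins them has $\|A\|=O(\epsilon)$. At fixed marginals, $\mathcal F$ equals a constant plus $I(X;Y)-\langle A,\Gamma\rangle$. We compare $\mu$ with the coupling of (v), taking $\ell\to\infty$ slowly. By (iii) and (16),

$$
I(X;Y)\le\langle A,\Gamma\rangle-\tfrac12q(A)+o(\epsilon^2M). \tag{17}
$$

By (10), $\|\Gamma\|_2^2\le2\lambda^2I(X;Y)$. So (17) shows that $I(X;Y)$ and $\|\Gamma\|_2^2$ are $O(\epsilon^2M)$.

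Let $P$ be an orthogonal projection of rank $o(M)$, and $S=P(Y+Z)$ with $Z$ standard Gaussian. Then $I(Y;X,S)\le I(X;Y)+\frac\lambda2\operatorname{rank}P=o(M)$. Adding (12) and (17) gives

$$I(X;S)=I(X;Y)-I(X;Y|S)=o(\epsilon^2M).$$

By (10), $\|\Gamma P\|_2^2=o(\epsilon^2M)$. For any sequence $t\to\infty$, only $o(M)$ singular values of $\Gamma$ exceed $t\epsilon$. Taking $P$ to project on them, we obtain

$$
\Gamma=\Gamma_0+\Gamma_1,\qquad\|\Gamma_0\|\le t\epsilon,\qquad\|\Gamma_0\|_2^2=O(\epsilon^2M),\qquad\|\Gamma_1\|_2^2=o(\epsilon^2M). \tag{18}
$$

Now we take the system apart. Let $\mu^{(j)}$ be the product of the marginals of $\mu$ on the level sets of $(\pi_{j+1},\dots,\pi_k)$, so that $\mu^{(k)}=\mu$. Let $X,Y$ now be the same two halves under $\mu^{(j)}$. They are pure and subgaussian by (ii), and

$$I_j\equiv I(X;Y)=\mathrm{KL}(\mu^{(j)})-\mathrm{KL}(\mu^{(j-1)}).$$

The covariance $C^{(j)}$ of $\mu^{(j)}$ is an average of conjugates of $C$ by diagonal sign matrices. Its cross block $\Gamma$ therefore still satisfies (18).

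Fix $\eta>0$, and let a tilde denote addition of $\eta$ to a covariance. The matrix $R=\tilde C_X^{-1/2}\Gamma\tilde C_Y^{-1/2}$ has norm at most $\lambda/(\lambda+\eta)<1$. Split it as $R_0+R_1$ according to (18), with $t\epsilon\to0$. Then $\|R\|_4^4=o(\epsilon^2M)$, and

$$
\log\det\tilde C^{(j-1)}-\log\det\tilde C^{(j)}=-\log\det(1-R^{\mathsf T}R)=\|R_0\|_2^2+o(\epsilon^2M).
$$

We claim that $2I_j$ is at least this quantity, up to $o(\epsilon^2M)$. We may suppose $I_j=O(\epsilon^2M)$, since otherwise there is nothing to prove. Apply (iv) with constant $S$ and $A=\tilde C_X^{-1/2}R_0\tilde C_Y^{-1/2}$. Here

$$\langle A,\Gamma\rangle=\|R_0\|_2^2+o(\epsilon^2M),\qquad q(A)\le\|R_0\|_2^2 .$$

The error in (12) is $o(1)\,t\epsilon^2M$, with the $o(1)$ independent of $t$. Taking $t\to\infty$ slowly proves the claim. Summing over the $k=\epsilon^{-2}$ levels,

$$
\mathrm{KL}(\mu)\ge\mathrm{KL}(\mu^{(0)})+\tfrac12\log\det\tilde C^{(0)}-\tfrac12\log\det\tilde C-o(M). \tag{19}
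$$

What remains is linear algebra. By (7), for $v>0$ and $r(v)=1/[v(1+G'(\beta v))]$,

$$
g(\beta v)=\log v+1-rv+\tfrac12\log[r(r+2\beta)]. \tag{20}
$$

Take the matrix $r=r(\tilde C^{(0)})$. It is block diagonal on the level sets of $(\pi_1,\dots,\pi_k)$. Hence $\operatorname{Tr}r\tilde C=\operatorname{Tr}r\tilde C^{(0)}$, and $r$ commutes with the total parity $\pi_1\cdots\pi_k$. This parity exchanges the positive semidefinite matrices $a_\pm=\beta(1\pm\hat J)$. Thus

$$\det(r+a_-)^2=\det(r+a_-)\det(r+a_+)\ge\det r\,\det(r+2\beta).$$

The inequality holds because $\det(1+a_+^{1/2}B^{-1}a_+^{1/2})$ decreases when $B$ goes from $r$ to $r+a_-$. We also have

$$\log\det\tilde C\le\operatorname{Tr}(r+a_-)\tilde C-M-\log\det(r+a_-).$$

Together with (20), these give

$$
\operatorname{Tr}a_-\tilde C+\log\det\tilde C^{(0)}-\log\det\tilde C\ge\operatorname{Tr}g(\beta\tilde C^{(0)}). \tag{21}
$$

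Order the sites. Let $\rho_x$ be the law of $s_x$ given the preceding spins under $\mu^{(0)}$, and $V_x$ its covariance. Then $\mathrm{KL}(\mu^{(0)})=\sum_x\mathbb E\,\mathrm{KL}(\rho_x)$ and $\operatorname{Tr}C\ge\sum_x\mathbb E\operatorname{Tr}V_x$.

The successive Schur complements $\Sigma_x$ of $\tilde C^{(0)}$ satisfy $\Sigma_x\succeq\mathbb EV_x$, since linear prediction is no better than conditional expectation. The block Cholesky factor of $\tilde C^{(0)}$ has diagonal blocks $\Sigma_x^{1/2}$. Weyl's majorant theorem [12] states that an increasing function, convex in $\log z$, has at least as large a sum over the singular values of a matrix as over the moduli of its eigenvalues. We apply it to this factor, and then use that $g$ is increasing and concave:

$$
\operatorname{Tr}g(\beta\tilde C^{(0)})\ge\sum_x\operatorname{Tr}g(\beta\Sigma_x)\ge\sum_x\mathbb E\operatorname{Tr}g(\beta V_x). \tag{22}
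$$

Finally, by (5) and $C\preceq\lambda$,

$$\operatorname{Tr}\Lambda C=\operatorname{Tr}a_-\tilde C-\beta\eta M+(\beta(b-1)+\delta)\operatorname{Tr}C+o(M).$$

Eqs. (19), (21) and (22) now give $\mathcal F(\mu)\ge N\phi_\delta-\beta\eta M/2-o(M)$. Since $\eta$ is arbitrary, (15) follows from (16).

*We now prove the lower bound in (3)*, by building a trial state. Let $\rho$ attain $\phi_\delta$, with mean $m$ and covariance $V$. The matrix $V$ is invertible: for $n\ge2$ because $\rho$ has a density, and for $n=1$ because the entropy has infinite slope at $m=\pm1$. We aim at the mean and covariance

$$m^*_x=\sigma_xm,\qquad C^*=1\otimes V+\hat J\otimes VG'(\beta V).$$

Both $C^*$ and its inverse are bounded uniformly in $D$. The spectrum of $\hat J$ is symmetric and concentrates at $\pm1$, so (5) and (7) give

$$
N\,\mathrm{KL}(\rho)+\tfrac12\log\frac{(\det V)^N}{\det C^*}+\tfrac12\operatorname{Tr}\Lambda C^*=N\phi_\delta+o(N). \tag{23}
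$$

A *block of level $j$* is a level set $Q$ of $(\chi_{j+1},\dots,\chi_D)$, and $C_Q^*$ is the corresponding submatrix of $C^*$. A *trial state* on $Q$ is a random law $\mu_\tau$ of the spins in $Q$, with mean $m_\tau$ and covariance $C_\tau$, such that $\mathbb Em_\tau=m^*$ on $Q$. Fix $\kappa>0$ and put $\bar C=\mathbb EC_\tau$. The *cost* and the *error* of the state are

$$c=\mathbb E[\mathrm{KL}(\mu_\tau)+\kappa\Psi(C_\tau)],\qquad\zeta=\|(\bar C-C_Q^*)_+\|_2=\min_{P\succeq0}\|\bar C+P-C_Q^*\|_2 .$$

Below, constants $K$ may depend on $\kappa$, and all estimates are uniform over blocks.

At level $0$ we take independent spins with $\sigma_xs_x\sim\rho$. Then $\zeta=0$ and $c\le|Q|(\mathrm{KL}(\rho)+2\kappa)$.

Before using a state, we replace it by one of least cost among those with no larger $\bar C$. This raises neither $c$ nor $\zeta$. A minimizer with finitely many components exists. Indeed, the attainable triples (mean, covariance, upper bound on the cost) form the epigraph of a lower semicontinuous function on a compact finite dimensional set. Its convex hull is closed, and Carathéodory's theorem applies.

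Splitting a component according to a variable $W$ is an allowed change. So in each component

$$
\kappa\,[\Psi(C_\tau)-\mathbb E\Psi(C_{\tau,W})]\le I(s;W). \tag{24}
$$

Choose $W=\pm1$ with probabilities $\frac12(1\pm t\langle v,s-m_\tau\rangle)$, and let $t\to0$. Eq. (24) gives $\kappa|C_\tau v|^2\le\frac12\langle v,C_\tau v\rangle$, that is, $C_\tau\preceq1/(2\kappa)$. Then (i) and (24) give $\omega(i)\le K(i+\sqrt i)$. By (11) with constant $U$ and $\ell=\lfloor D^{1/4}\rfloor$, the distance $w$ of each component, as defined in (v), is $o(\sqrt{|Q|})$.

Let $Q=Q_0\cup Q_1$ be a block of level $j$, with such states on its two halves. For $a=0,1$ write $C_a^*=C^*_{Q_a}$, and put

$$P_a=(C_a^*-\bar C_a)_+,\qquad\hat C_a=\bar C_a+P_a,\qquad\text{so that}\quad\|\hat C_a-C_a^*\|_2=\zeta_a .$$

The block $\Gamma^*$ of $C^*$ that joins the halves comes from $\hat J_j$ alone. Hence $A=(C_0^*)^{-1}\Gamma^*(C_1^*)^{-1}$ has norm $O(D^{-1/2})$.

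Draw the labels $\tau_0,\tau_1$ independently. Given the labels, consider the laws of

$$X=s_{Q_0}-m_{\tau_0}+Z_0,\qquad Y=s_{Q_1}-m_{\tau_1}+Z_1,$$

where $Z_a\sim\mathcal N(0,P_a)$ is independent of $s_{Q_a}$. Their covariances are bounded, and the added Gaussians do not increase $w$. Couple $X$ and $Y$ by (v). Then draw $(s_{Q_0},Z_0)$ given $X$ and $(s_{Q_1},Z_1)$ given $Y$, independently. The new state is the law of the spins given $\tau=(\tau_0,\tau_1,Z_0,Z_1)$.

Its $\bar C$ is dominated by the total covariance of $(X,Y)$, whose diagonal blocks are $\hat C_0$ and $\hat C_1$. By (13), the cross block is within $o(\sqrt{|Q|/D})$ of $\hat C_0A\hat C_1$ in the norm $\|\cdot\|_2$. The latter is within $K(\zeta_0+\zeta_1)/\sqrt D$ of $\Gamma^*$. Therefore

$$\zeta^2\le(1+K/D)(\zeta_0^2+\zeta_1^2)+o(|Q|/D).$$

By induction, $\zeta^2=o(|Q|)$ at every level up to $D$.

The chain rule for relative entropy, with the monotonicity and concavity of $\Psi$, gives $c\le c_0+c_1+I(X;Y|\tau_0,\tau_1)$. By (13) and the bound on the errors,

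$$
I(X;Y|\tau_0,\tau_1)\le\tfrac12\operatorname{Tr}A^{\mathsf T}C_0^*AC_1^*+o\Big(\frac{|Q|}D\Big)\le\tfrac12\log\frac{\det C_0^*\det C_1^*}{\det C_Q^*}+o\Big(\frac{|Q|}D\Big).
$$

The determinants telescope. On the whole system put $P=(C^*-\bar C)_+$, so that $\|\bar C+P-C^*\|_1\le\sqrt M\zeta=o(N)$. From (23),

$$
\mathbb E\mathcal F(\mu_\tau)\le N(\phi_\delta+2\kappa)-\tfrac\delta2\operatorname{Tr}P+o(N). \tag{25}
$$

We must still control the last term of (14). Comparing (25) with (15) gives $\operatorname{Tr}P\le4\kappa N/\delta+o(N)$. The spins have unit length, so $\mathbb E|s-m^*|^2=N\operatorname{Tr}V=\operatorname{Tr}C^*$. Hence

$$\mathbb E|m_\tau-m^*|^2=\operatorname{Tr}(C^*-\bar C)\le\operatorname{Tr}P .$$

With (6), this gives $\mathbb E\langle m_\tau,(b-J)m_\tau\rangle\le2b\operatorname{Tr}P+o(N)$. Inserting $\mu_\tau$ in (14) and averaging over $\tau$,

$$\liminf_{D\to\infty}\frac{\log\mathcal Z}N\ge\frac{\beta b}2-\phi_\delta-2\kappa-\frac{4\beta b\kappa}\delta .$$

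We let $\kappa\to0$ and then $\delta\to0$. This completes the proof of (A).

*We turn to the phase diagram for $n\ge2$.* Put $\Delta=-\log\det(nV)$. The inequality of the means gives $\Delta\ge-n\log(1-|m|^2)\ge n|m|^2$. The key fact is that every law on the sphere satisfies

$$
\mathrm{KL}(\rho)\ge\frac{n-1}{2(n+1)}\,\Delta . \tag{26}
$$

Uniform laws on small caps show that the constant is optimal.

To prove (26) we may assume that $\mathrm{KL}(\rho)$ is finite. Let $R$ be independent of $s\sim\rho$ and distributed as the length of a $\mathcal N(0,1/n)$ vector in $\mathbb R^n$. Put $v_n=\mathrm{Var}\,R$. For $|y|<1$, the map $(R,s)\mapsto R(s-y)$ is one to one, with Jacobian $R^{n-1}(1-y\cdot s)$. So $R(s-y)$ has differential entropy

$$\tfrac n2\log(2\pi e/n)-\mathrm{KL}(\rho)+\mathbb E\log(1-y\cdot s)$$

and covariance $V+v_n(m-y)(m-y)^{\mathsf T}$. A Gaussian maximizes entropy at given covariance. Put $\Omega=-\mathbb E\log(1-m\cdot s)$. The choices $y=m$ and $y=0$ give

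$$
\mathrm{KL}(\rho)\ge\tfrac12\Delta-\Omega,\qquad\mathrm{KL}(\rho)\ge\tfrac12\Delta-\tfrac12\log\big(1+v_n\langle m,V^{-1}m\rangle\big). \tag{27}
$$

Next, the function $\big(\sqrt{1-|m|^2}/(1-m\cdot s)\big)^{n-1}$ has average $1$ on the sphere. This follows from the substitution $t\mapsto(t-|m|)/(1-|m|t)$ in the cosine of the angle between $s$ and $m$. By the Gibbs principle,

$$
\mathrm{KL}(\rho)\ge(n-1)\big[\Omega+\tfrac12\log\operatorname{Tr}V\big],\qquad\text{while}\quad\Omega\ge-\log\operatorname{Tr}V \tag{28}
$$

by Jensen's inequality. Hence $\Omega\le2\,\mathrm{KL}(\rho)/(n-1)$, and the first bound in (27) gives (26).

We can write (3) as $p=p_0-\min_\rho\mathcal E$, where

$$\mathcal E(\rho,\beta)=\mathrm{KL}(\rho)+\tfrac12\operatorname{Tr}g(\beta V)-\tfrac n2g(\beta/n)-\tfrac{\beta(b-1)}2|m|^2 .$$

Since $h$ is increasing and strictly concave, and $\operatorname{Tr}V\le1$,

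$$
\beta\,\partial_\beta\mathcal E\le\tfrac12\operatorname{Tr}h(\beta V)-\tfrac n2h(\beta/n)\le0, \tag{29}
$$

with strict inequality unless $V=1/n$. So there is a single threshold $\beta_c\in[0,\infty]$, with $p>p_0$ exactly for $\beta>\beta_c$. The convexity of $g$ in $\log z$ gives

$$
\mathcal E\ge\mathrm{KL}(\rho)-\tfrac12h(\beta/n)\,\Delta-\tfrac{\beta(b-1)}2|m|^2 . \tag{30}
$$

On the lattice, (26) and (30) show that $\beta_c>0$. Any $\rho$ with finite entropy and $m\ne0$ has $\mathcal E\to-\infty$ as $\beta\to\infty$. So on the lattice there is a transition for every $n\ge2$.

On the cell the last term of (30) is absent, and $\frac12h<\frac14$. For $n\ge3$ the constant in (26) is at least $\frac14$, so $\mathcal E\ge0$ at all temperatures. This proves (B). Heisenberg spins are exactly the marginal case.

*We are left with the $XY$ model on the cell.* The constant in (26) is now $\frac16$, and $h(2/3)=\frac13$. Hence $\beta_c\ge4/3$.

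For the opposite bound let $s=(\cos\theta,\sin\theta)$, where $\theta$ has density $\frac3{4a}(1-\theta^2/a^2)$ on $[-a,a]$. Then $V$ is diagonal. Since $\cos\theta$ is a 1-Lipschitz function of $\theta^2/2$,

$$
\mathrm{KL}(\rho)=\log\frac{6\pi}a-\frac53,\qquad\mathrm{Var}\sin\theta\le\frac{a^2}5,\qquad\mathrm{Var}\cos\theta\le\mathrm{Var}\frac{\theta^2}2=\frac{2a^4}{175}. \tag{31}
$$

Take $a=3/5$ and $\beta=250$. The eigenvalues of $\beta V$ are at most $18$ and $3/8$. We use (8), together with $g(3/8)=\frac14+\frac12\log\frac98$, and find

$$\mathcal E\le\log10\pi-\tfrac53+\tfrac12\big[g(18)+g(\tfrac38)\big]-g(125)<1.7807+\tfrac12(1.9522+0.3089)-2.9141<0 .$$

Thus $\beta_c<250$.

The transition is of first order because no law close to the paramagnet can compete with it. Suppose that $V\succeq\frac14$. Then $\langle m,V^{-1}m\rangle\le4|m|^2\le2\Delta$. Since $v_2=1-\pi/4<\frac14$, the second bound in (27) gives $\mathrm{KL}(\rho)\ge\Delta/4$. By (30), $\mathcal E\ge0$ at every $\beta$.

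For $\beta>\beta_c$, the covariance of any minimizer therefore has an eigenvalue below $\frac14$. Let $\rho_c$ be a weak limit point of minimizers as $\beta\downarrow\beta_c$. Its covariance differs from $\frac12$, and $\mathcal E(\rho_c,\beta_c)\le0$ by lower semicontinuity. By the strict form of (29),

$$p'(\beta_c+)-p'(\beta_c-)\ge-\partial_\beta\mathcal E(\rho_c,\beta_c)>0 .$$

The function $\log\mathcal Z$ is convex in $\beta$, so the energy per spin converges to $-p'$ wherever $p'$ exists. There is thus a latent heat.

Finally we prove (4), which says that $\phi_0=\frac38\log\beta+O(1)$. The upper bound follows from (31) with $a=\beta^{-1/4}$. For the lower bound, let $V_1\le V_2$ be the eigenvalues of $V$. Adding the first bounds of (27) and (28) gives

$$\mathrm{KL}(\rho)\ge\tfrac14(\Delta+\log\operatorname{Tr}V)\ge-\tfrac14\log4V_1 .$$

Eq. (28) alone gives $\mathrm{KL}(\rho)\ge-\frac12\log2V_2$. We average these two inequalities. By (8) and $g\ge0$, we also have $g(\beta V_1)\ge\frac14\log\beta V_1$ and $g(\beta V_2)\ge\frac12\log\beta V_2$. The eigenvalues cancel, and $\phi_0\ge\frac38\log\beta-\frac12\log2$. This completes the proof of (C).

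The coefficient $\frac38$ has a simple interpretation, which is the counting of order by disorder used for collinear states in ref. [13]. Around the collinear ground state built on $\sigma$, half of the angular modes are harmonic and half are quartic. They contribute $\frac12\cdot\frac12+\frac12\cdot\frac14$. Both branches of the free energy tend to $-\frac12$ as $T\to0$, so a cooling run can reach the ground state energy, as it did in [1], without revealing the transition.

In summary, the statics of fully frustrated $n$-component spins at $D=\infty$ reduce to the single spin problem (3). On the cell, continuous spins have a transition if and only if $n=2$, and it is of first order. Eq. (3) determines $\beta_c$, although our explicit bounds on it are crude. We have not studied the dynamics. It remains open whether the $XY$ paramagnet survives below the transition as a long lived metastable state.
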